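\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Outlier fluctuations under two moments]{A short proof of the outlier fluctuation theorem for perturbed iid matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be an iid matrix and let $A_n$ have bounded rank and bounded norm. Rajagopalan found the joint limit law of the outlier eigenvalues of $X_n/\sqrt n+A_n$, for every Jordan type and for general eigenvectors, assuming between $4+\eps$ and $8+\eps$ moments. We give a short proof that needs only two moments. It rests on writing a normalized resolvent entry as a ratio of two determinants whose coefficients have explicit variances. This removes the counting of long paths and reduces the central limit theorem to bounded entries.
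\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A perturbation of bounded rank can pull a few eigenvalues out of the bulk of a random spectrum. For Hermitian models the fluctuations of these outliers are well understood; see \cite{bbp}, \cite{ky} and their references. For iid matrices the general result is due to Rajagopalan \cite{raj}, and our purpose is to prove it simply. We first recall the model and the results on location.

\begin{defn}
An \emph{iid matrix} is a sequence $X=X_n=(x_{ij})_{i,j\le n}$ whose entries are independent copies of a complex random variable $x$ with $\E x=0$ and $\E|x|^2=1$. We write $Y:=X/\sqrt n$.
\end{defn}

By the circular law \cite{tv}, the eigenvalues of $Y$ spread uniformly over the unit disk. The next theorem, in which $\rho$ is the spectral radius, says that $Y$ itself has no outliers.

\begin{thm}\label{radius}
For each $\eta>0$ we have $\P(\rho(Y)<1+\eta)\to1$.
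\end{thm}

When $\E|x|^4<\infty$ this goes back to Bai and Yin \cite{by} (see \cite[Theorem 5.18]{bs}). In general it is \cite[Theorem 1.1]{bcg}. It is the only result on random matrices that we use without proof. Under the hypotheses of \cite{raj} the Bai--Yin case suffices, and that case is an input to \cite{raj} as well.

Now let $A=A_n$ have bounded rank and norm. Assuming four moments, Tao \cite{tao} showed that an eigenvalue $\theta$ of $A$ with $|\theta|>1$ and multiplicity $m_\theta$ attracts exactly $m_\theta$ eigenvalues of $Y+A$. We are interested in their distances from $\theta$. Their existence, with high probability, will come out of the proof.

\subsection{Model and statement of results}
For a scalar or vector $z$, put $z^{(0)}:=z$ and $z^{(1)}:=\bar z$. Let $\tau_{dd'}:=\E x^{(d)}x^{(d')}$ for $d,d'\in\{0,1\}$.

\begin{defn}\label{pert}
A \emph{perturbation matrix} is a sequence $A=A_n$ of deterministic $n\times n$ matrices of rank $O(1)$ and operator norm $O(1)$ with the following properties.

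For large $n$, neither the set $\Theta$ of eigenvalues of modulus greater than $1$ nor the part $J_\theta$ of the Jordan form belonging to each $\theta\in\Theta$ depends on $n$. Say $J_\theta$ has $m_{\theta,k}$ upper triangular blocks of size $k$, and total size $m_\theta$. Choose $n\times m_\theta$ matrices of generalized eigenvectors with
\begin{equation}\label{jordan}
AV_\theta=V_\theta J_\theta,\qquad U_\theta^*A=J_\theta U_\theta^*,\qquad U_\theta^*V_\theta=1 .
\end{equation}
A block $b$ has a size $k_b$, an eigenvalue $\theta_b$, a right eigenvector $v_b$ (its first column in $V_{\theta_b}$) and a left eigenvector $u_b$ (its last column in $U_{\theta_b}$). Let $I_2$ be the set of pairs of blocks $(b,c)$ with $\theta_b=\theta_c$. We require the finite limits
\begin{equation}\label{gram}
U^{d,d'}_{b,b'}:=\lim_{n\to\infty}(\bar u_b^{(d)})^T\bar u_{b'}^{(d')},\qquad
V^{d,d'}_{c,c'}:=\lim_{n\to\infty}(v_c^{(d)})^Tv_{c'}^{(d')}
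\end{equation}
to exist for all blocks, and we require a limit in distribution
\begin{equation}\label{Gdef}
(u_b^*Xv_c)_{(b,c)\in I_2}\Rightarrow(G_{bc})_{(b,c)\in I_2}.
\end{equation}
\end{defn}

Let $(g_{bc})_{(b,c)\in I_2}$ be a centered Gaussian vector, independent of $(G_{bc})$, with
\begin{equation}\label{gcov}
\E g_{bc}^{(d)}g_{b'c'}^{(d')}=\frac{\tau_{dd'}^2}{\theta_b^{(d)}\theta_{b'}^{(d')}-\tau_{dd'}}\,U^{d,d'}_{b,b'}V^{d,d'}_{c,c'} .
\end{equation}
Set $F_{bc}:=G_{bc}+g_{bc}$ and $F^\theta:=(F_{bc})_{\theta_b=\theta_c=\theta}$. The subscripts $\ge k$ and $>k$ denote the principal submatrices on the blocks of those sizes. For $m_{\theta,k}>0$, let $F^{\theta,k}$ be the Schur complement of $F^\theta_{>k}$ in $F^\theta_{\ge k}$, and let $\tilde\lam^\theta_{j,k}$, $j\in[m_{\theta,k}]$, be its eigenvalues. (For the largest $k$ this means $F^{\theta,k}=F^\theta_{\ge k}$.) Put
\[
I:=\{(i,j,k,\theta):\theta\in\Theta,\ k\ge1,\ j\in[m_{\theta,k}],\ i\in[k]\},
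\]
and define $\tilde f\in\C^I$ by
\[
\tilde f^\theta_{i,j,k}:=\zeta_k^i\,(\tilde\lam^\theta_{j,k})^{1/k},\qquad \zeta_k:=e^{2\pi\ii/k}.
\]
The order of the eigenvalues and the choice of roots are arbitrary. Accordingly, let $\mathcal S$ be the group of permutations of $I$ that, for each $(k,\theta)$, permute the labels $j$ and permute the labels $i$ within each $j$.

\begin{thm}\label{main}
Let $X$ be an iid matrix and $A$ a perturbation matrix for which the Schur complements $F^{\theta,k}$ are almost surely defined. With high probability, $Y+A$ has exactly $m_\theta$ eigenvalues in any sufficiently small fixed disk about $\theta\in\Theta$. They can be labelled $\lam^\theta_{i,j,k}$ so that the vector $f\in\C^I$ with entries
\[
f^\theta_{i,j,k}:=n^{1/(2k)}(\lam^\theta_{i,j,k}-\theta)
\]
satisfies $\E\psi(f)\to\E\psi(\tilde f)$ for every bounded continuous $\mathcal S$-invariant $\psi$ on $\C^I$.
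\end{thm}

Equivalently, $f\Rightarrow\tilde f$ once both are relabelled by an independent uniform element of $\mathcal S$.

\begin{rem}
This is \cite[Theorem 4]{raj} with two hypotheses removed. One is the existence of $4+\eps$ to $8+\eps$ moments, depending on the eigenvectors; it is conjectured in \cite{raj} that four are enough. The other is the separate convergence of the part of \eqref{Gdef} that comes from large coordinates of the eigenvectors. The conjugations in the denominator of \eqref{gcov} are missing from the statement in \cite{raj}, but appear in its rank one examples.
\end{rem}

\begin{rem}
The invertibility of $F^\theta_{>k}$ is needed to state the theorem, and is tacit in \cite{raj}. It holds whenever the $u_b$ and the $v_b$ belonging to $\theta$ have nonsingular limiting Gram matrices. Indeed, the Hermitian covariance of $g^\theta=(g_{bc})_{\theta_b=\theta}$ is then nonsingular, so the real subspace supporting $g^\theta$ spans all matrices over $\C$. A nonzero polynomial therefore vanishes at $g^\theta$ with probability zero, and we apply this conditionally on $(G_{bc})$.
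\end{rem}

\subsection{Discussion and related works}
Two small cases show what the theorem says.
\begin{enumerate}[label=(\roman*)]
\item For $A=\theta e_1e_1^*$ we get $\sqrt n(\lam-\theta)\Rightarrow x+g$ with $\E|g|^2=(|\theta|^2-1)^{-1}$. The limit may thus have no finite moment of order above two.
\item Let $J_\theta$ consist of a block $b$ of size $2$ and a block $c$ of size $1$. Two outliers behave like $\theta\pm n^{-1/4}F_{bb}^{1/2}$, and the third like $\theta+n^{-1/2}(F_{cc}-F_{cb}F_{bc}/F_{bb})$.
\end{enumerate}

Benaych-Georges and Rochet \cite{br} found the dependence on Jordan type for the single ring model, which includes the Ginibre ensemble. Gaussian elliptic matrices are treated in \cite{bcr}. Both papers rely on unitary invariance. Bordenave and Capitaine \cite{bc} assume four moments and treat local spikes that are scalar or a single Jordan block. With two moments, Han \cite{han} locates the outliers when $A$ has boundedly many nonzero entries or has entries of size $O(1/n)$. He notes that his method gives neither the fluctuations nor control of the resolvent. We know of no earlier proof of the general statement other than \cite{raj}.

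We keep the outline of \cite{raj}: a limit theorem for $u^*Y^kv$, a bound on the tail of the Neumann series, and a finite dimensional perturbation problem. Most of the work there lies in two path counts. One treats powers $k$ that grow with $n$. The other treats mixed moments of entries truncated at a power of $n$, after the large coordinates of $u$ and $v$ have been split off. The truncation in turn needs estimates from inside the proof of \cite{by}. Here the identity
\begin{equation}\label{ratio}
\delta\sqrt n\,u^*\big((1-zY)^{-1}-1\big)v=1-\frac{\det(1-zYC)}{\det(1-zY)},\qquad C:=1+\delta\sqrt n\,vu^*,
\end{equation}
and one variance computation (Lemma~\ref{detlem}) replace the first count altogether. They also allow truncation at a constant level. The second count then comes down to the Cauchy--Schwarz inequality, with no distinction between local and delocalized vectors.

Several ingredients are borrowed. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{bcg} bound $\det(1-zY)$ by orthogonality of minors and carry out the truncation on its coefficients; they credit these steps to \cite{bz} and \cite{jn}. Combining that orthogonality with the Cauchy--Binet formula is standard (see e.g.\ \cite{agn}). Our contribution is to bring these tools to the resolvent, at the scale of its fluctuations, through \eqref{ratio}. The pairing of paths in Section~\ref{secclt} follows \cite{tao}, \cite{bc} and \cite{raj}. Section~\ref{secthm} uses the determinant reduction of \cite{tao} and rescales it as in \cite{br}.

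Section~\ref{secclt} treats fixed powers of $Y$, Section~\ref{secres} treats the resolvent, and Section~\ref{secthm} proves Theorem~\ref{main}. Appendix~\ref{appdet} proves the deterministic perturbation formula, and Appendix~\ref{apptrunc} contains the truncation.

\subsection{Notation}
We write $[k]=\{1,\dots,k\}$ and $\|C\|_{\HS}^2=\Tr C^*C$, and use $\Rightarrow$ for convergence in distribution. A complex vector is Gaussian if its real and imaginary parts are jointly Gaussian. An event holds with high probability (w.h.p.) if its probability tends to $1$. A quantity defined only w.h.p.\ is set to $0$ elsewhere. A sequence $\xi_n$ is bounded in probability if $\lim_{K\to\infty}\limsup_n\P(|\xi_n|>K)=0$. Zeros and eigenvalues are counted with multiplicity.

\section{A central limit theorem}\label{secclt}

Let $(u_i,v_i)_{i\in[p]}$ be deterministic vectors in $\C^n$ of norm $O(1)$ for which the limits
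\begin{equation}\label{Gamma}
\Gamma^{d,d'}_{i,i'}:=\lim_{n\to\infty}\big((\bar u_i^{(d)})^T\bar u_{i'}^{(d')}\big)\big((v_i^{(d)})^Tv_{i'}^{(d')}\big)
\end{equation}
exist. Put $Z_{i,k}:=\sqrt n\,u_i^*Y^kv_i$, and let $(G_{i,k})_{i\in[p],k\ge2}$ be centered Gaussian with
\begin{equation}\label{Gcov}
\E G_{i,k}^{(d)}G_{i',k'}^{(d')}=\mathbf 1_{k=k'}\,\tau_{dd'}^k\,\Gamma^{d,d'}_{i,i'} .
\end{equation}
Such a family exists: for each $k$ these are the limiting second moments of the $u_i^*X'v_i$, where $X'$ is the entrywise product of $k$ independent copies of $X$.

\begin{prop}\label{clt}
Fix $m\ge2$. Let $Z:=(Z_{i,1})_{i\in[p]}$, and let $Z'$ and $G'$ collect the $Z_{i,k}$ and the $G_{i,k}$ with $2\le k\le m$. Then for all real linear forms $\ell,\ell'$,
\begin{equation}\label{charfn}
\E e^{\ii\ell(Z)+\ii\ell'(Z')}-\E e^{\ii\ell(Z)}\,\E e^{\ii\ell'(G')}\to0 .
\end{equation}
That is, $Z'\Rightarrow G'$ and $Z'$ is asymptotically independent of $Z$.
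\end{prop}

\subsection{Proof of Proposition~\ref{clt}}
After scaling, all the vectors have norm at most $1$. By Appendix~\ref{apptrunc} we may assume that $x$ is bounded. Hoeffding's inequality then shows that $Z_{i,1}=u_i^*Xv_i$ is subgaussian, uniformly in $n$.

Consider a finite product of factors $Z_s:=Z_{i_s,k_s}^{(d_s)}$, $s\in P$, with repetitions allowed. Split $P$ into the \emph{short} factors $P_1$, with $k_s=1$, and the \emph{long} factors $P_2$, with $k_s\ge2$. Write $G_s:=G^{(d_s)}_{i_s,k_s}$ for $s\in P_2$. It is enough to show that
\begin{equation}\label{moments}
\E\prod_{s\in P}Z_s=\E\prod_{s\in P_1}Z_s\cdot\E\prod_{s\in P_2}G_s+o(1).
\end{equation}
Indeed, every subsequence has a further one along which $Z$ converges, with all its moments, to a subgaussian vector $Z_\infty$. Take $Z_\infty$ independent of $G'$. The law of $(Z_\infty,G')$ is determined by its moments, so \eqref{moments} gives $(Z,Z')\Rightarrow(Z_\infty,G')$, and \eqref{charfn} follows.

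Let $T:=\{(s,l):s\in P,\ 0\le l\le k_s\}$ be the set of \emph{positions}, and call $(s,l)$ \emph{interior} if $0<l<k_s$. Attach to each position a vector of norm at most $1$:
\[
w_{(s,0)}:=\bar u_{i_s}^{(d_s)},\qquad w_{(s,k_s)}:=v_{i_s}^{(d_s)},\qquad w_t:=n^{-1/2}(1,\dots,1)\ \text{ for interior }t.
\]
A map $\phi:T\to[n]$ assigns to each $s$ the directed path $\phi_s:=(\phi(s,0),\dots,\phi(s,k_s))$. Expanding the matrix powers gives $\E\prod_{s\in P}Z_s=\sum_\phi W(\phi)\mu(\phi)$, where
\[
W(\phi):=\prod_{t\in T}w_t(\phi(t)),\qquad
\mu(\phi):=\E\prod_{s\in P}\prod_{l=1}^{k_s}x^{(d_s)}_{\phi(s,l-1),\phi(s,l)} .
\]
Let $\mu_1(\phi)$ be the same expectation with $P_1$ in place of $P$, and set
\[
\mu_0(\phi):=\mu_1(\phi)\sum_\pi\prod_{\{s,s'\}\in\pi}\mathbf 1_{\phi_s=\phi_{s'}}\,\tau_{d_sd_{s'}}^{k_s},
\]
where $\pi$ runs over the partitions of $P_2$ into pairs. Note that $\phi_s=\phi_{s'}$ forces $k_s=k_{s'}$.

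\begin{lem}\label{pairing}
We have $\sum_\phi W(\phi)\mu(\phi)=\sum_\phi W(\phi)\mu_0(\phi)+O(n^{-1/2})$.
\end{lem}

Grant this for the moment. For each $\pi$, the sum over $\phi$ on the right factorizes. The short paths contribute $\E\prod_{s\in P_1}Z_s$, which is $O(1)$. A pair $\{s,s'\}$ contributes $0$ if $k_s\ne k_{s'}$, and otherwise
\[
\tau_{d_sd_{s'}}^{k_s}\prod_{l=0}^{k_s}w_{(s,l)}^Tw_{(s',l)} .
\]
The interior factors equal $1$, so in both cases the contribution tends to $\E G_sG_{s'}$ by \eqref{Gamma} and \eqref{Gcov}. Wick's formula $\E\prod_{s\in P_2}G_s=\sum_\pi\prod_{\{s,s'\}\in\pi}\E G_sG_{s'}$, which extends to complex Gaussians by multilinearity, now gives \eqref{moments}. \qed

\subsection{Proof of Lemma~\ref{pairing}}
Call $\phi$ \emph{crowded} if one of its level sets has at least three positions, one of them interior. There are three cases.

\emph{Some value is taken exactly once.} A step into or out of that position uses a directed edge that no other step uses. Since $\E x=0$, we get $\mu(\phi)=0$. Also $\mu_0(\phi)=0$, because either the step is in a short path and $\mu_1(\phi)=0$, or it is in a long path that equals no other path.

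\emph{The map $\phi$ is not crowded.} We claim that $\mu(\phi)=\mu_0(\phi)$. Both vanish if an edge of a long path is used only once, so suppose this does not happen. Then each interior position $t$ has exactly one \emph{partner} $t'\ne t$ with the same value. The edges into and out of $t$ can only be repeated by steps into and out of $t'$. Hence $t'$ is interior and $\phi(t\pm1)=\phi(t'\pm1)$, where $t\pm1$ are the neighbours of $t$ in its path. If one of $t+1$ and $t'+1$ is interior, the other is its partner and so is interior too. The same holds for $t-1$ and $t'-1$. Moving in either direction from $t$ and $t'$, we therefore reach the ends at the same time. So $t=(s,l)$ and $t'=(s',l)$, with $s'\ne s$ and $\phi_s=\phi_{s'}$.

Thus the long paths coincide in pairs. Each of their edges has an interior endpoint, so it is used exactly twice in all, once by each path of the pair. The pairing is therefore unique, and independence of the entries gives $\mu(\phi)=\mu_0(\phi)$.

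\emph{The map $\phi$ is crowded and takes no value exactly once.} Fix the partition of $T$ into level sets, in one of $O(1)$ ways. The sum of $|W(\phi)|$ over maps with this partition is at most
\[
\prod_{\text{level sets }L}\ \sum_{a=1}^n\prod_{t\in L}|w_t(a)| .
\]
Each factor is at most $1$ by Cauchy--Schwarz, since $|L|\ge2$. If $|L|\ge3$ and $L$ has an interior position, we first pull out its weight and get the bound $n^{-1/2}$. As $x$ is bounded, $\mu$ and $\mu_0$ are $O(1)$, and the lemma follows. \qed

\section{The normalized resolvent}\label{secres}

For $|z|\rho(Y)<1$ let
\[
S(z):=\sqrt n\big((1-zY)^{-1}-1\big)=\sqrt n\sum_{k\ge1}z^kY^k .
\]

\begin{lem}\label{res}
\begin{enumerate}[label=(\alph*)]
\item If $r<1$ and $u,v$ are deterministic vectors of norm $O(1)$, then $\sup_{|z|\le r}|u^*S(z)v|$ is bounded in probability.
\item In the setting of Section~\ref{secclt}, suppose that $(Z_{i,1})_i\Rightarrow(G_{i,1})_i$, and take this limit independent of $(G_{i,k})_{k\ge2}$. Then for fixed $z_1,\dots,z_p$ in the open unit disk,
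\[
\big(u_i^*S(z_i)v_i\big)_{i\in[p]}\Rightarrow\Big(\sum_{k\ge1}z_i^kG_{i,k}\Big)_{i\in[p]} .
\]
\end{enumerate}
\end{lem}

The proof uses the following computation.

\begin{lem}\label{detlem}
For a deterministic $n\times n$ matrix $C$, write
\[
q_C(z):=\det(1-zYC)=\sum_{k\ge0}q_{C,k}\,z^k .
\]
Then $q_{C,k}$ is a linear combination of products of $k$ distinct entries of $X$, and
\[
\E|q_{C,k}|^2\le\big(\|C\|_{\HS}^2/n\big)^k .
\]
\end{lem}

\begin{proof}
Expanding in principal minors and using the Cauchy--Binet formula,
\[
q_{C,k}=(-1)^kn^{-k/2}\sum_{\alpha,\beta\subset[n],\ |\alpha|=|\beta|=k}\det X_{\alpha\beta}\,\det C_{\beta\alpha}.
\]
The minor $\det X_{\alpha\beta}$ is a signed sum of $k!$ products of distinct entries, and each product determines $\alpha$ and $\beta$. Products over different sets of entries are orthonormal in $L^2$. So if $\sigma_1,\dots,\sigma_n$ are the eigenvalues of $C^*C$, a second use of Cauchy--Binet gives
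\[
\E|q_{C,k}|^2=\frac{k!}{n^k}\sum_{\alpha,\beta}|\det C_{\beta\alpha}|^2
=\frac{k!}{n^k}\sum_{i_1<\dots<i_k}\sigma_{i_1}\cdots\sigma_{i_k}
\le\Big(\frac1n\sum_i\sigma_i\Big)^k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{res}]
(a) We may assume $\|u\|,\|v\|\le1$. Choose $r'>r$ and $\delta>0$ with $r'(1+\delta)<1$. Let $C:=1+\delta\sqrt n\,vu^*$, so that $\|C\|_{\HS}\le(1+\delta)\sqrt n$. Since
\[
1-zYC=(1-zY)\big(1-\delta S(z)vu^*\big),
\]
we have $q_C(z)=q_1(z)(1-\delta u^*S(z)v)$, which is \eqref{ratio}.

Let $H$ be the larger of the maxima of $|q_1|$ and $|q_C|$ on $|z|\le r'$. By Lemma~\ref{detlem},
\[
\E H\le2\sum_{k\ge0}\big(r'(1+\delta)\big)^k=O(1).
\]
By Theorem~\ref{radius}, w.h.p.\ $q_1$ has no zero in $|z|\le r'$. Then $\log(H/|q_1|)$ is a nonnegative harmonic function on this disk, with value $\log H$ at $0$. Harnack's inequality gives, for $|z|\le r$,
\[
|1-\delta u^*S(z)v|\le\frac{H}{|q_1(z)|}\le H^{(r'+r)/(r'-r)} .
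\]
The right side is bounded in probability.

(b) Choose $r$ with $\max_i|z_i|<r<1$. By Cauchy's estimate, w.h.p.\ we have for all $m$
\[
\Big|u_i^*S(z_i)v_i-\sum_{k=1}^mz_i^kZ_{i,k}\Big|\le\sup_{|z|\le r}|u_i^*S(z)v_i|\cdot\sum_{k>m}(|z_i|/r)^k .
\]
By (a), this tends to $0$ in probability when $n\to\infty$ and then $m\to\infty$. For fixed $m$, the partial sums converge jointly to $\sum_{k\le m}z_i^kG_{i,k}$ by Proposition~\ref{clt}. The tail of the limiting series tends to $0$ in $L^2$ by \eqref{Gcov}. Together these facts prove (b).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secthm}

\subsection*{Step 1: reduction to a fixed dimension}
Choose a fixed $N$ and $n\times N$ matrices $Q$ with $Q^*Q=1$ whose range contains the ranges of $A$ and $A^*$. Then $A=QBQ^*$, where $B:=Q^*AQ$ is bounded. The columns of $U_\theta$ and $V_\theta$ lie in the range of $Q$, so \eqref{jordan} holds for $B$, $Q^*U_\theta$ and $Q^*V_\theta$.

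Fix $R$ with $1<R<\min_{\theta\in\Theta}|\theta|$ and let $\Omega:=\{|\lam|>R\}$. By Theorem~\ref{radius}, $\rho(Y)<R$ w.h.p. On that event define, for $\lam\in\Omega$,
\[
E_n(\lam):=Q^*S(1/\lam)QB,\qquad h_n(\lam):=\det\big(\lam-B-n^{-1/2}E_n(\lam)\big).
\]
Off that event take $E_n:=0$. We have $(\lam-Y)^{-1}=\lam^{-1}(1+n^{-1/2}S(1/\lam))$, so Sylvester's determinant identity gives
\[
\det(\lam-Y-A)=\lam^{-N}\det(\lam-Y)\,h_n(\lam).
\]
Hence w.h.p.\ the eigenvalues of $Y+A$ in $\Omega$ are the zeros of $h_n$.

For $(b,c)\in I_2$ let $M_{bc}(\lam):=(Q^*u_b)^*E_n(\lam)Q^*v_c$, which w.h.p.\ equals $\theta_b\,u_b^*S(1/\lam)v_c$. The vectors $u_b,v_c$ are bounded by \eqref{gram}. Apply Lemma~\ref{res}(b) to the pairs $(u_b,v_c)$ at the points $1/\theta_b$. Jointly over $I_2$,
\begin{equation}\label{Mlimit}
M_{bc}(\theta_b)\Rightarrow G_{bc}+\sum_{k\ge2}\theta_b^{1-k}G_{(b,c),k} .
\end{equation}
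Summing a geometric series in \eqref{Gcov} shows that the Gaussian sums have covariance \eqref{gcov}. So the limit in \eqref{Mlimit} has the law of $(F_{bc})$.

It suffices to prove the theorem along some subsequence of any given subsequence. By Lemma~\ref{res}(a) and Montel's theorem, $(E_n)$ is tight for locally uniform convergence on $\Omega$. We may thus assume that $E_n$ converges in law, and that $B$, $Q^*u_b$ and $Q^*v_b$ converge. By Skorokhod's representation theorem, we may further assume that $E_n$ converges locally uniformly, almost surely. The labels chosen below are measurable functions of the zeros of $h_n$, so this change of probability space is harmless. By \eqref{Mlimit} we may take $F_{bc}=\lim_nM_{bc}(\theta_b)$. The rest of the argument is deterministic.

\subsection*{Step 2: the zeros at each scale}
The functions $h_n$ converge locally uniformly to $\det(\lam-\lim B)$, whose zeros in $\Omega$ are the $\theta\in\Theta$, with multiplicities $m_\theta$. Hurwitz's theorem gives the first assertion of Theorem~\ref{main}.

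Fix $\theta$ and rank the $m_\theta$ nearby zeros by increasing distance from $\theta$. Here and below, ties are broken by a fixed rule. Let $k$ be a block size of $J_\theta$, and put
\[
t:=n^{-1/(2k)},\qquad a_k:=\sum_{l<k}l\,m_{\theta,l},\qquad \nu_k:=\sum_l\min(k,l)\,m_{\theta,l}.
\]
Apply Proposition~\ref{lidskii} of Appendix~\ref{appdet} with $E=E_n(\theta+tw)$. Locally uniformly in $w\in\C$,
\[
t^{-\nu_k}h_n(\theta+tw)\to\kappa\det(-F^\theta_{>k})\,w^{a_k}\det(w^k-F^{\theta,k}).
\]
Here $\kappa\ne0$, because the other eigenvalues of $B$ lie in $\Theta\setminus\{\theta\}$ or in the closed unit disk. The limit is therefore a polynomial of degree $a_k+km_{\theta,k}=a_{k+1}$. By Hurwitz's theorem, the first $a_{k+1}$ zeros, in the coordinate $w$, converge as a multiset to its roots.

If $a_k>0$, the same statement for the next smaller block size shows that the first $a_k$ zeros are at distance $o(t)$ from $\theta$. They account for the factor $w^{a_k}$. So the zeros of ranks $a_k+1,\dots,a_{k+1}$, in the coordinate $w$, converge as a multiset to the roots of $\det(w^k-F^{\theta,k})$. These roots are the numbers $\tilde f^\theta_{i,j,k}$.

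\subsection*{Step 3: labels}
Label these $km_{\theta,k}$ zeros by $(i,j)$ so as to minimize
\[
\sum_{i,j}\big|f^\theta_{i,j,k}-\zeta_k^if^\theta_{k,j,k}\big| .
\]
This sum vanishes for $\tilde f$, so the minimum tends to $0$ by Step 2. Every limit point of the bounded sequence $(f^\theta_{i,j,k})_{i,j}$ thus has the form $(\zeta_k^iw_j)_{i,j}$, where $\prod_j(w^k-w_j^k)=\det(w^k-F^{\theta,k})$. In other words, the $w_j^k$ are the eigenvalues of $F^{\theta,k}$. Doing this for all $k$ and $\theta$, we see that every limit point of $f$ lies in the $\mathcal S$-orbit of $\tilde f$. Hence $\psi(f)\to\psi(\tilde f)$ almost surely, and bounded convergence completes the proof. \qed

\appendix

\section{}\label{appdet}

The next proposition is a form of the Lidskii--Vishik--Lyusternik theorem \cite{lid}, \cite{mbo}. The Schur complement argument is standard; compare \cite{sz}. We include it because we need an error term that is uniform in both matrices and does not depend on the Jordan basis.

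\begin{prop}\label{lidskii}
Let $B$ and $E$ be $N\times N$ matrices and let $\theta$ be an eigenvalue of $B$. Let its Jordan blocks $b$ have sizes $k_b$ and eigenvectors $u_b,v_b$, normalized as in Definition~\ref{pert}. Put $M:=(u_b^*Ev_c)_{b,c}$, and let $\kappa$ be the product of $\theta-\theta'$ over the eigenvalues $\theta'\ne\theta$ of $B$. Fix a block size $k$ and set $a:=\sum_{k_b<k}k_b$ and $\nu:=\sum_b\min(k,k_b)$. Let $\Pi:=\diag(\mathbf 1_{k_b=k})_{k_b\ge k}$. Then for $0<t\le1$ and $w\in\C$,
\begin{equation}\label{lid}
t^{-\nu}\det(\theta+tw-B-t^kE)=\kappa\,w^a\det(w^k\Pi-M_{\ge k})+O(t),
\end{equation}
where the constant depends only on $N$ and on upper bounds for $|w|$, $\|B\|$ and $\|E\|$.

If $M_{>k}$ is invertible and $M'$ is its Schur complement in $M_{\ge k}$, the determinant on the right equals $\det(-M_{>k})\det(w^k-M')$.
\end{prop}

\begin{proof}
The last assertion is Schur's determinant formula. The determinant on the left of \eqref{lid} is a polynomial in $t$, and its degree and coefficients are bounded in terms of the stated quantities. So it suffices to prove \eqref{lid} as $t\to0$ with $B,E,w$ fixed. That identifies the coefficients up to order $\nu$, and the higher ones give the uniform error.

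By a change of basis we may assume $B=J_\theta\oplus B'$. Then $M$ is the submatrix of $E$ on the last rows and first columns of the blocks of $J_\theta$. Delete those rows and columns from $\theta+y-B-\eps E$. At $y=\eps=0$ what remains is the invertible matrix $(-1)\oplus(\theta-B')$. Near the origin the remaining submatrix thus has an analytic Schur complement $\Sigma(y,\eps)$, indexed by the blocks, and
\[
\det(\theta+y-B-\eps E)=D(y,\eps)\det\Sigma(y,\eps)
\]
with $D$ analytic.

On a block of size $l$, the matrix $\theta+y-B$ sends $(1,y,\dots,y^{l-1})^T$ to $(0,\dots,0,y^l)^T$. Hence $\Sigma(y,0)=\diag(y^{k_b})$, and so $D(0,0)=\det(\theta-B')=\kappa$. The deleted rows and columns of $\theta-B$ are zero, so $\Sigma(0,\eps)=-\eps M+O(\eps^2)$. Therefore
\[
\Sigma(y,\eps)=\diag(y^{k_b})-\eps\big(M+O(|y|+|\eps|)\big).
\]
Put $y=tw$ and $\eps=t^k$, and divide row $b$ by $t^{\min(k,k_b)}$. Up to $O(t)$, the $(b,c)$ entry becomes
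\[
\mathbf 1_{k_b\le k}\,\mathbf 1_{b=c}\,w^{k_b}-\mathbf 1_{k_b\ge k}\,M_{bc}.
\]
This matrix is block triangular, with determinant $w^a\det(w^k\Pi-M_{\ge k})$.
\end{proof}

\section{}\label{apptrunc}

We show that Proposition~\ref{clt} for bounded $x$ implies the general case. The argument uses only \eqref{ratio} and Lemma~\ref{detlem}, neither of which depends on that proposition. The vectors have norm at most $1$.

For a large constant $K$, let $\hat x$ be $x\mathbf 1_{|x|\le K}$, centered and rescaled to variance $1$. As $K\to\infty$ we have $\hat x\to x$ in $L^2$, so $\gamma:=\E x\overline{\hat x}\to1$. Apply the same operation to each entry of $X$, and mark the resulting quantities with hats.

Let $C$ be either $1$ or $C_i:=1+\sqrt n\,v_iu_i^*$, so that $\|C\|_{\HS}^2\le4n$. A product of $k$ distinct entries of $X$ has inner product $\gamma^k$ with the corresponding product for $\hat X$, and is orthogonal to the products over other sets of entries. So Lemma~\ref{detlem} gives
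\[
\E|q_{C,k}-\hat q_{C,k}|^2=2(1-\operatorname{Re}\gamma^k)\,\E|q_{C,k}|^2,\qquad
\E|\hat q_{C,k}|^2=\E|q_{C,k}|^2\le4^k .
\]
By \eqref{ratio} with $\delta=1$, we have $\sum_kZ_{i,k}z^k=1-q_{C_i}(z)/q_1(z)$ near $z=0$. Since $q_1(0)=1$, each $Z_{i,k}$ is a polynomial, independent of $n$, in the $q_{1,l}$ and $q_{C_i,l}$ with $l\le k$. Polynomials are uniformly continuous on bounded sets. Hence $Z_{i,k}-\hat Z_{i,k}\to0$ in probability as $K\to\infty$, uniformly in $n$. Also $\hat G'\Rightarrow G'$, because $\hat\tau_{dd'}\to\tau_{dd'}$.

Each of the three expectations in \eqref{charfn} is therefore the limit of its truncated version, uniformly in $n$. So \eqref{charfn} passes from $\hat x$ to $x$. \qed

\begin{thebibliography}{99}

\bibitem{agn} G. Akemann, F. G\"otze and T. Neuschel, \emph{Characteristic polynomials of products of Wigner matrices: finite-$N$ results and Lyapunov universality}, arXiv:2006.15180.

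\bibitem{bs} Z. D. Bai and J. W. Silverstein, \emph{Spectral analysis of large dimensional random matrices}, 2nd ed., Springer, 2010.

\bibitem{by} Z. D. Bai and Y. Q. Yin, \emph{Limiting behavior of the norm of products of random matrices and two problems of Geman--Hwang}, Probab. Theory Related Fields 73 (1986).

\bibitem{bbp} J. Baik, G. Ben Arous and S. P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. 33 (2005).

\bibitem{bz} A. Basak and O. Zeitouni, \emph{Outliers of random perturbations of Toeplitz matrices with finite symbols}, Probab. Theory Related Fields 178 (2020).

\bibitem{bcr} F. Benaych-Georges, G. C\'ebron and J. Rochet, \emph{Fluctuation of matrix entries and application to outliers of elliptic matrices}, arXiv:1602.02929.

\bibitem{br} F. Benaych-Georges and J. Rochet, \emph{Outliers in the single ring theorem}, Probab. Theory Related Fields 165 (2016); arXiv:1308.3064.

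\bibitem{bc} C. Bordenave and M. Capitaine, \emph{Outlier eigenvalues for deformed i.i.d. random matrices}, Comm. Pure Appl. Math. 69 (2016); arXiv:1403.6001.

\bibitem{bcg} C. Bordenave, D. Chafa\"i and D. Garc\'ia-Zelada, \emph{Convergence of the spectral radius of a random matrix through its characteristic polynomial}, Probab. Theory Related Fields 182 (2022); arXiv:2012.05602.

\bibitem{han} Y. Han, \emph{Finite rank perturbation of non-Hermitian random matrices: heavy tail and sparse regimes}, J. Stat. Phys. (2025); arXiv:2407.21543.

\bibitem{jn} S. Janson and K. Nowicki, \emph{The asymptotic distributions of generalized $U$-statistics with applications to random graphs}, Probab. Theory Related Fields 90 (1991).

\bibitem{ky} A. Knowles and J. Yin, \emph{The outliers of a deformed Wigner matrix}, Ann. Probab. 42 (2014).

\bibitem{lid} V. B. Lidskii, \emph{Perturbation theory of non-conjugate operators}, USSR Comput. Math. Math. Phys. 6 (1966).

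\bibitem{mbo} J. Moro, J. V. Burke and M. L. Overton, \emph{On the Lidskii--Vishik--Lyusternik perturbation theory for eigenvalues of matrices with arbitrary Jordan structure}, SIAM J. Matrix Anal. Appl. 18 (1997).

\bibitem{raj} A. B. Rajagopalan, \emph{Outlier eigenvalue fluctuations of perturbed iid matrices}, arXiv:1507.01441.

\bibitem{sz} J. Sj\"ostrand and M. Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier 57 (2007).

\bibitem{tao} T. Tao, \emph{Outliers in the spectrum of iid matrices with bounded rank perturbations}, Probab. Theory Related Fields 155 (2013); arXiv:1012.4818.

\bibitem{tv} T. Tao and V. Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M. Krishnapur, Ann. Probab. 38 (2010).

\end{thebibliography}

\end{document}
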